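\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{conjC}{Conjecture C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cln}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
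\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}

\title[Calabi--Yau varieties and $F$-purity]{Calabi--Yau varieties and the $F$-purity of log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log canonical pairs, $F$-pure thresholds, ordinary reduction}
\subjclass[2020]{Primary 14B05; Secondary 13A35, 14E30, 14J32}

\begin{document}

\begin{abstract}
To a germ of a log canonical pair in characteristic zero we attach a Calabi--Yau variety, such that the pair is $F$-pure at almost every prime where the variety is ordinary.
It follows that the conjecture of Fujino and Takagi on isolated non-log-terminal points is equivalent to the conjectural correspondence between log canonicity and $F$-purity for arbitrary germs of pairs.
We also show that the conjecture of Musta\c{t}\u{a}, Takagi and Watanabe on thresholds is equivalent to the case of isolated hypersurface singularities over $\Q$.
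The conjectures themselves remain open.
\end{abstract}

\maketitle

\section*{Introduction}
A singularity in characteristic zero has dense $F$-pure type when Frobenius splits on a dense set of its reductions to positive characteristic.
For $\Q$-Gorenstein normal singularities, and more generally for pairs, this property implies log canonicity by Hara--Watanabe \cite{HW}.
The subject of this paper is the converse.
Throughout, $k$ is an algebraically closed field of characteristic zero, and the conjectures are asserted for all such fields and in all dimensions.

\begin{conjC}[{\cite{Ta}}]
Let $(X,\Delta)$ be a pair over $k$, let $\ba_1,\dots,\ba_l$ be nonzero ideals and let $t_1,\dots,t_l\in\Q_{\ge0}$.
If $(X,\Delta,\prod\ba_i^{t_i})$ is log canonical at a closed point $x$, then it is of dense sharply $F$-pure type at $x$.
\end{conjC}

On affine space, this contains the conjecture of Musta\c{t}\u{a}--Takagi--Watanabe \cite[Conjecture 3.6]{MTW} that the $F$-pure threshold of an ideal equals its log canonical threshold for infinitely many primes.
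The known cases include singularities with very general defining equations (\cite{He}, \cite{Ta}).
Fujino and Takagi \cite{FT} studied the following special case.

\begin{conjA}
A log canonical singularity $x\in X$ over $k$ which is log terminal outside $x$ is of dense $F$-pure type.
\end{conjA}

By a \emph{Calabi--Yau variety} we mean a projective variety $V$ with canonical singularities and $K_V\sim0$. Since $K_V$ is Cartier, it is the same to ask for rational singularities.
We call a reduction $V_s$ \emph{ordinary} if Frobenius is bijective on $H^{\dim V}(V_s,\sO_{V_s})$.
Fujino and Takagi proved Conjecture A in dimension three, and showed that in general it is equivalent to the next statement.

\begin{conjB}
A Calabi--Yau variety over $k$ has a dense set of ordinary reductions.
\end{conjB}

For Conjecture C a stronger hypothesis has been used.
Takagi \cite{Ta} derived it from the weak ordinarity conjecture of Musta\c{t}\u{a}--Srinivas \cite{MS}, which concerns all smooth projective varieties.
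The reason is that a boundary with fractional coefficients leads to a ramified cyclic cover, and such a cover is typically of general type.
We show that Calabi--Yau varieties nevertheless suffice.

\begin{mainthm}[=Theorem \ref{main} and Corollary \ref{equiv}]
Let $x$ be a closed point of a log canonical pair $(X,\Delta)$ over $k$.
There are a Calabi--Yau variety $V$ and an integer $m\ge1$ such that, for all closed points $s$ of the base of a suitable model,
\[
V_s\text{ is ordinary}\ \Longrightarrow\
p(s)\equiv1 \bmod m\ \text{ and }\ (X_s,\Delta_s)\text{ is sharply $F$-pure at }x_s .
\]
The converse holds when $x$ is a log canonical center.
In particular, Conjectures A, B and C are equivalent, and they all follow from Conjecture B for varieties defined over $\Q$.
\end{mainthm}

Here is the idea.
We describe $(X,\Delta)$ by a rational $m$-canonical form, and we attach to such a form a Hasse invariant which is compatible with residues.
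This reduces the question to a projective klt pair $(S,B)$ with $m(K_S+B)\sim0$.
We then take for $V$ a family of twisted Fermat hypersurfaces
\[
w\,y_1^m+y_2^m+\dots+y_m^m=0
\]
over $S$, where $w$ is the equation of $mB$.
Its canonical divisor is trivial, its singularities are canonical because $(S,B)$ is klt, and its Hasse invariant is the product of those of $(S,B)$ and of the Fermat hypersurface.

The ingredients have known sources.
The construction of $V$ is modelled on the inductive structure of Fermat varieties found by Shioda--Katsura \cite{SK} and on the twist map of Hunt--Schimmrigk \cite{HS}.
Passing to a minimal log canonical center is the method of \cite{FT}, and the residue computation is a form of $F$-adjunction (\cite{Sc}, \cite{DS}).

There is a parallel result on smooth ambient spaces.
The conjecture of \cite{MTW} for all ideals is equivalent to Conjecture A for isolated hypersurface singularities over $\Q$ (Theorem \ref{MTW}).
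In the appendix we show that it implies the existence of infinitely many ordinary primes for every cyclic cover of $\PP^1$ over a number field.

We stress that we do not prove any of Conjectures A, B and C.
Our results are the comparison theorem and the implications just described, and these are unconditional.

\section{Preliminaries on log canonical pairs}
In this section everything is defined over $k$, and we use the terminology of \cite{KM} and \cite{Ko2}.
A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier.

\begin{defn}
An \emph{$m$-form} on a normal variety $X$ is a nonzero rational section $\theta$ of $\omega_X^{\otimes m}$.
We put $\Delta_{X,\theta}=-\frac1m\dv_X(\theta)$.
\end{defn}

The divisor $m(K_X+\Delta_{X,\theta})$ is principal.
For a birational morphism $Z\to X$ of normal varieties, $\Delta_{Z,\theta}$ is the crepant pullback of $\Delta_{X,\theta}$.
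Conversely, if $m(K_X+\Delta)\sim0$, then $\Delta=\Delta_{X,\theta}$ for some $m$-form $\theta$.
Every pair is locally of this shape, and by taking powers of $\theta$ we can make $m$ as divisible as we like.

\begin{defn}\label{residue}
Let $S$ be a subvariety of $Z$ such that $Z$ is smooth at the generic point $\xi$ of $S$.
An $m$-form $\theta$ is \emph{logarithmic along $S$} if
\[
\theta=u\Big(\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\wedge dz_1\wedge\dots\wedge dz_d\Big)^{\otimes m},\qquad u\in\sO_{Z,\xi}^\times ,
\]
where $t_1,\dots,t_r,z_1,\dots,z_d$ are \'etale coordinates near $\xi$ in which $S$ is given by $t_1=\dots=t_r=0$.
Its \emph{residue}, defined up to sign, is the $m$-form $\theta_S=u|_S\,(dz_1\wedge\dots\wedge dz_d)^{\otimes m}$ on $S$.
We allow $S=Z$, and we use the same terminology over any perfect field.
\end{defn}

\begin{lem}\label{source}
Let $(X,\Delta)$ be a quasi-projective log canonical pair with $\Delta=\Delta_{X,\theta}$.
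Suppose either that a closed point $x$ is a log canonical center, or that $X$ is projective.
Then there are a projective birational morphism $g\colon Z\to X$ and a normal projective subvariety $S\subseteq Z$ such that $\theta$ is logarithmic along $S$ and $(S,\Delta_{S,\theta_S})$ is a klt pair.
In the first case we can arrange that $g(S)=x$.
\end{lem}

\begin{proof}
Let $g\colon(Z,\Delta_{Z,\theta})\to(X,\Delta)$ be a dlt blow-up \cite[Section 1.4]{Ko2}.
In the first case some log canonical center of $(Z,\Delta_{Z,\theta})$ maps to $x$, and we let $S$ be a minimal center contained in it.
In the second case we let $S$ be any minimal center, or $S=Z$ if there is none.
By adjunction for dlt pairs \cite[4.16--4.19]{Ko2}, $S$ is normal, $\theta$ is logarithmic along $S$, and $\Delta_{S,\theta_S}$ is the different.
The different is effective, and the resulting pair is klt because $S$ is minimal.
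\end{proof}

The following reduction is standard; the removal of the ideals is also used in \cite{Ta}.

\begin{lem}\label{tie}
Let $(X,\Delta,\prod\ba_i^{t_i})$ be log canonical at a closed point $x$, with $\dim X\ge1$.
After shrinking $X$, there are $N\ge1$, $c\in\Q_{\ge0}$, $f_i\in\ba_i^N$ and $f_0\in\m_x^N$ such that, for
\[
\Delta'=\Delta+\sum_i\frac{t_i}{N}\dv(f_i)+\frac cN\dv(f_0),
\]
the pair $(X,\Delta')$ is log canonical and has $x$ as a log canonical center.
\end{lem}

\begin{proof}
Let $c$ be the log canonical threshold of $\m_x$ with respect to the given triple.
It is computed on a log resolution of all the data by a divisor $E$ lying over $x$.
Take $N$ larger than $c$ and all the $t_i$.
Let $f_i$ and $f_0$ be products of $N$ general linear combinations of generators of $\ba_i$ and of $\m_x$, respectively.
By Bertini's theorem, the moving parts of these divisors on the resolution are smooth and form a simple normal crossing divisor together with the other data.
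Their coefficients are less than one, so $(X,\Delta')$ is log canonical.
The discrepancy of $E$ is $-1$.
\end{proof}

\section{Preliminaries on $F$-pure pairs}
Let $\kappa$ be a perfect field of characteristic $p>0$.

\begin{defn}[{cf.~\cite{Ta}, \cite{SS}}]
A triple $(X,\Delta,\prod\ba_i^{t_i})$ over $\kappa$ is \emph{sharply $F$-pure} at $x$ if, for some $e\ge1$ and some $\delta\in\prod\ba_{i,x}^{\lceil t_i(p^e-1)\rceil}$, the map
\[
\sO_X\to F^e_*\sO_X(\lceil(p^e-1)\Delta\rceil),\qquad a\mapsto\delta a^{p^e},
\]
splits at $x$.
A pair is \emph{globally $F$-split} if such a map with $\delta=1$ splits on all of $X$.
\end{defn}

Let $L$ be the function field of an $n$-dimensional variety over $\kappa$, and let $C\colon\Omega^n_L\to\Omega^n_L$ be the Cartier operator (see \cite[Section 1.3]{BK}).
It is additive, satisfies $C(a^p\eta)=aC(\eta)$, and commutes with finite separable extensions and with exterior products of forms on two varieties.

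\begin{defn}
Let $\theta$ be an $m$-form, where $m$ divides $p-1$.
Write $\theta=u\eta^{\otimes m}$ with $u\in L$ and $\eta\in\Omega^n_L$, and set
\[
\varphi_\theta(a)=\frac{C\big(a\,u^{-(p-1)/m}\eta\big)}{\eta}\quad(a\in L),\qquad h(\theta)=\varphi_\theta(1).
\]
We call $h(\theta)$ the \emph{Hasse invariant} of $\theta$.
\end{defn}

If $\eta$ is replaced by $v\eta$, then the argument of $C$ is multiplied by $v^p$.
Hence $\varphi_\theta$ does not depend on $\eta$.
It is also compatible with finite separable extensions.
In particular, if $\theta=\alpha^{\otimes m}$ in such an extension, then
\begin{equation}\label{root}
C(\alpha)=h(\theta)\,\alpha .
\end{equation}

Suppose that $X$ is normal and that $\Delta=\Delta_{X,\theta}$ is effective.
Duality for Frobenius gives
\[
\mathcal{H}om\big(F^e_*\sO_X((p^e-1)\Delta),\sO_X\big)\cong F^e_*\sO_X\big((1-p^e)(K_X+\Delta)\big).
\]
The right side is free of rank one over $F^e_*\sO_X$ with generator $\theta^{(1-p^e)/m}$, and this generator corresponds to the iterate $\varphi_\theta^e$.
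Thus $\varphi_\theta(\sO_X)\subseteq\sO_X$, and
\begin{equation}\label{crit}
(X,\Delta)\text{ is sharply $F$-pure at }x\iff\varphi_\theta(\sO_{X,x})\not\subseteq\m_x .
\end{equation}
If moreover $X$ is projective and geometrically integral, then $h(\theta)\in\kappa$, and $(X,\Delta)$ is globally $F$-split exactly when $h(\theta)\ne0$.

\begin{eg}\label{examples}
(1) Let $V$ be normal, projective and geometrically integral, and let $\Omega$ generate $\omega_V$.
Frobenius on $H^{\dim V}(V,\sO_V)$ is dual to $C$ on $H^0(V,\omega_V)=\kappa\Omega$.
So $V$ is ordinary if and only if $C(\Omega)\neq0$, that is, if and only if $V$ is globally $F$-split.
A product of such varieties is ordinary if and only if each factor is.

(2) Let $W\subset\PP^{m-1}$ be the Fermat hypersurface of degree $m\ge3$, with $p\nmid m$.
By the usual formula for the Hasse invariant of a hypersurface, $W$ is ordinary if and only if $(z_1\cdots z_m)^{p-1}$ occurs in $(z_1^m+\dots+z_m^m)^{p-1}$.
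This requires $m\mid p-1$, and then the coefficient is the unit $(p-1)!/(\frac{p-1}m)!^m$.
Hence $W$ is ordinary if and only if $p\equiv1\bmod m$.

(3) Let $\theta=f^{-1}(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$ on $\A^n$, where $f$ is a polynomial and $m\mid p-1$.
By \eqref{crit}, the pair $(\A^n,\frac1m\dv f)$ is sharply $F$-pure at the origin if and only if $f^{(p-1)/m}\notin\m^{[p]}=(x_1^p,\dots,x_n^p)$.
\end{eg}

\begin{prop}\label{key}
Let $\theta$ be an $m$-form on a normal variety $X$ over $\kappa$, where $m\mid p-1$ and $\Delta=\Delta_{X,\theta}\ge0$.
Let $g\colon Z\to X$ be a birational morphism, and suppose that $\theta$ is logarithmic along $S\subseteq Z$.
\begin{enumerate}[\rm(1)]
\item If $g(S)$ is a $\kappa$-point $x$, then $(X,\Delta)$ is sharply $F$-pure at $x$ if and only if $h(\theta_S)\ne0$.
\item If $X$ is projective and geometrically integral, then $(X,\Delta)$ is globally $F$-split if and only if $h(\theta_S)\ne0$.
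\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Definition \ref{residue}, and we let $\eta$ be the form in parentheses there.
The $t_i$ and $z_j$ form a $p$-basis of $\sO_{Z,\xi}$.
For $a\in\sO_{Z,\xi}$ we can therefore write
\[
a\,u^{-(p-1)/m}=\sum_{I,J}b_{I,J}^p\,t^Iz^J,\qquad b_{I,J}\in\sO_{Z,\xi},
\]
where all exponents lie between $0$ and $p-1$.
Now $C(t^Iz^J\eta)$ equals $\eta$ for $I=0$ and $J=(p-1,\dots,p-1)$, and it is zero otherwise.
Hence $\varphi_\theta(a)=b_{0,(p-1,\dots,p-1)}$.
Restricting the expansion to $S$ and making the same computation there, we obtain
\[
\varphi_\theta(a)|_S=\varphi_{\theta_S}(a|_S).
\]

In case (1), for $a\in\sO_{X,x}$ this reads $\varphi_\theta(a)(x)=a(x)^{1/p}h(\theta_S)$, and we conclude by \eqref{crit}.
In case (2) it shows that the constant $h(\theta)$ equals $h(\theta_S)$.
\end{proof}

We finish this section with our conventions on reduction; see \cite[Section 3.2]{MS} and \cite[Section 2]{Ta}.
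Finitely many varieties, morphisms and forms over $k$ have a \emph{model} over a finitely generated $\Z$-subalgebra $A\subseteq k$.
For a closed point $s\in\Spec A$, we indicate the fibers by a subscript $s$ and write $p(s)$ for the characteristic.
We freely enlarge $A$, so that the following are inherited by all fibers: normality, smoothness, geometric integrality, the divisors and local expressions of the given forms, and the generic \'etaleness of the given maps.
A property holds \emph{for a dense set of $s$} if the closed points having it are dense in $\Spec A$. For the properties considered here, this does not depend on the model.
\emph{Dense sharply $F$-pure type} is understood in this sense.

\section{Main result}
The following proposition replaces a boundary by additional dimensions.

\begin{prop}\label{twist}
Let $(S,B)$ be a projective klt pair over $k$ with $B=\Delta_{S,\theta}$, where $\theta$ is an $m$-form and $m\ge3$.
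There is a Calabi--Yau variety $V$ of dimension $\dim S+m-2$ such that, for a suitable model and all closed points $s$,
\[
V_s\text{ is ordinary}\iff p(s)\equiv1\bmod m\ \text{ and }\ h(\theta_s)\ne0 .
\]
\end{prop}

\begin{proof}
A klt pair has a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM}, so we may assume that $S$ is $\Q$-factorial.
Choose a rational top form $\eta$ on $S$, put $K=\dv(\eta)$, and write $\theta=w^{-1}\eta^{\otimes m}$.
Then $\dv(w)-mK=mB\ge0$, so $w$ is a global section of $\sO_S(-mK)$.
Consider the finitely generated graded $\sO_S$-algebras
\[
\mathcal R'=\Big(\bigoplus_{i\ge0}\sO_S(-iK)\,y_1^i\Big)[y_2,\dots,y_{m-1}],\qquad\mathcal R=\mathcal R'[y_m],
\]
where each $y_i$ has degree one, and the element
\[
\Phi=w\,y_1^m+y_2^m+\dots+y_m^m\in H^0(S,\mathcal R_m).
\]
Put $V_0=\Proj_S\mathcal R/(\Phi)$.

The algebra $\mathcal R/(\Phi)$ is finite and free over $\mathcal R'$, so it is torsion free over $\sO_S$.
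The generic fiber of $V_0\to S$ is a smooth hypersurface of positive dimension.
Hence $V_0$ is a projective variety of dimension $\dim S+m-2$.
Let $V$ be its normalization.

\begin{cln}\label{trivial}
$K_V\sim0$.
\end{cln}

\begin{proof}[Proof of Claim \ref{trivial}]
Since $K$ is $\Q$-Cartier, $\mathcal R'$ is locally finite over a polynomial algebra in $m-1$ variables.
So the fibers of $V\to S$ have dimension at most $m-2$.
It follows that the singular locus of $S$ has a preimage of codimension at least two, and we may ignore it.

On the generic fiber, consider the Poincar\'e residue
\[
\Omega=\Res\frac{\eta\wedge\sum_i(-1)^{i-1}y_i\,dy_1\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_m}{\Phi}.
\]
It is a rational top form on $V$.
If we replace $(\eta,w,y_1)$ by $(v\eta,v^mw,v^{-1}y_1)$ with $v\in k(S)^\times$, then $V_0$ and $\Omega$ do not change; here we use $\eta\wedge dv=0$.
On a small smooth open set $U\subseteq S$ we may thus assume that $\eta$ generates $\omega_U$.
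Then $w$ is regular on $U$, and $V_0|_U$ is the hypersurface $\{\Phi=0\}\subset U\times\PP^{m-1}$.
Its singular locus is contained in $\{w=y_2=\dots=y_m=0\}$, which is empty or has codimension $m-1\ge2$ in $V_0|_U$.
Therefore $V_0|_U$ is normal, and by adjunction $\Omega$ generates its canonical sheaf.
This shows that $\dv_V(\Omega)=0$.
\end{proof}

\begin{cln}\label{canonical}
$V$ has canonical singularities.
\end{cln}

\begin{proof}[Proof of Claim \ref{canonical}]
Suppose that a divisorial valuation $E'$ of a finite extension of a function field restricts to $E$ with ramification index $e$.
For every $j$-form $\sigma$ of the smaller field, the ramification formula gives
\begin{equation}\label{ram}
1+\tfrac1j\ord_{E'}(\sigma)=e\big(1+\tfrac1j\ord_E(\sigma)\big).
\end{equation}

Choose $\rho$ with $\rho^m=w^{-1}$, and let $\widetilde S$ be a smooth projective model of $k(S)(\rho)$.
The form $\alpha=\rho\eta$ satisfies $\alpha^{\otimes m}=\theta$.
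Since $(S,B)$ is klt, \eqref{ram} applied to $\theta$ shows that $\alpha$ has order greater than $-1$ along every prime divisor of $\widetilde S$.
These orders are integers, so $\alpha$ is regular.

Let $W=\{z_1^m+\dots+z_m^m=0\}\subset\PP^{m-1}$, with its residue form $\Omega_W$.
Setting $y_1=\rho z_1$ and $y_i=z_i$ for $i\ge2$, we get a dominant generically finite map $\psi\colon\widetilde S\times W\dashrightarrow V$ with
\begin{equation}\label{pull}
\psi^*\Omega=\pm\,\alpha\wedge\Omega_W .
\end{equation}
The right side is a regular form on a smooth projective variety, so it has nonnegative order at every divisorial valuation.
By \eqref{ram}, the same is true of $\Omega$.
As $\dv_V(\Omega)=0$, these orders are the discrepancies of $V$.
\end{proof}

Thus $V$ is a Calabi--Yau variety.
Take a model of all the above data.
The map $\psi_s$ is generically \'etale, so \eqref{pull} gives
\[
\psi_s^*C(\Omega_s)=\pm\,C(\alpha_s)\wedge C(\Omega_{W,s}).
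\]
By Example \ref{examples} (2), the last factor is nonzero exactly when $p(s)\equiv1\bmod m$.
In that case $C(\alpha_s)=h(\theta_s)\alpha_s$ by \eqref{root}.
The assertion now follows from Example \ref{examples} (1).
\end{proof}

We can now prove the comparison theorem, together with its global version.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a log canonical pair over $k$, and let $m\geq 3$ be sufficiently divisible.
\begin{enumerate}[\rm(1)]
\item Let $x\in X$ be a closed point.
There is a Calabi--Yau variety $V$ with the following property, for a suitable model and all closed points $s$.
If $V_s$ is ordinary, then $p(s)\equiv1\bmod m$ and $(X_s,\Delta_s)$ is sharply $F$-pure at $x_s$.
The converse holds if $x$ is a log canonical center.
\item Suppose that $X$ is projective and $K_X+\Delta\sim_\Q0$.
There is a Calabi--Yau variety $V$ such that, for a suitable model, $V_s$ is ordinary if and only if $p(s)\equiv1\bmod m$ and $(X_s,\Delta_s)$ is globally $F$-split.
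\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is a point, the Fermat hypersurface of Example \ref{examples} (2) will do.
Assume $\dim X\ge1$.
Sharp $F$-purity is preserved when the boundary decreases.
In (1) we may therefore assume, by Lemma \ref{tie}, that $x$ is a log canonical center, and we replace $X$ by a small affine neighborhood of $x$.

In both cases we can then write $\Delta=\Delta_{X,\theta}$ for an $m$-form $\theta$.
Let $S\subseteq Z$ be given by Lemma \ref{source}, and let $V$ be obtained from $(S,\theta_S)$ by Proposition \ref{twist}.
Then $V_s$ is ordinary if and only if $p(s)\equiv1\bmod m$ and $h(\theta_{S,s})\ne0$.
The form $\theta_s$ is logarithmic along $S_s$ with residue $\theta_{S,s}$, so Proposition \ref{key} completes the proof.
\end{proof}

\begin{cor}\label{equiv}
The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Conjecture A.
\item Conjecture B.
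\item Conjecture B for varieties defined over $\Q$.
\item Conjecture C.
\item Any finitely many germs of log canonical triples are simultaneously sharply $F$-pure for a dense set of $s$.
\item Every projective log canonical pair with $K_X+\Delta\sim_\Q0$ is globally $F$-split for a dense set of $s$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (v)$\Rightarrow$(iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are clear.
The implication (i)$\Rightarrow$(ii) is proved in \cite[Corollary 3.7]{FT} by taking cones.
We have (ii)$\Rightarrow$(vi) by Theorem \ref{main} (2), and (vi)$\Rightarrow$(ii) by Example \ref{examples} (1).

We prove (ii)$\Rightarrow$(v).
For each triple choose $\Delta'$ as in Lemma \ref{tie}, and apply Theorem \ref{main} (1) to $(X,\Delta')$ with an $m$ such that $m\Delta$ and all $mt_i/N$ are integral.
The product of the resulting Calabi--Yau varieties is Calabi--Yau.
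By (ii), they are simultaneously ordinary for a dense set of $s$.
For such $s$ we have $p\equiv1\bmod m$, and by \eqref{crit} each $(X_s,\Delta'_s)$ is sharply $F$-pure with $e=1$.
Hence so is the original triple, with $\delta=\prod f_i^{(p-1)t_i/N}\in\prod\ba_i^{t_i(p-1)}$.

It remains to prove (iii)$\Rightarrow$(ii).
First let $V$ be defined over a number field $K$.
The Weil restriction of $V$ to $\Q$ is geometrically the product of the conjugates of $V$, so it is Calabi--Yau.
If it is ordinary at a large prime $p$, then $V$ is ordinary at all primes above $p$.
So $V$ has infinitely many ordinary primes.

In general, we specialize as in \cite[Proposition 5.3]{MS}.
Take a model of $V$, of a generator of $\omega_V$ and of a resolution, so that all geometric fibers in characteristic zero are Calabi--Yau.
Given $0\ne a\in A$, a maximal ideal of $A[1/a]\otimes\Q$ yields a homomorphism $A[1/a]\to\sO_K[1/M]$ for some number field $K$ and some $M\ge1$.
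An ordinary prime of the corresponding variety over $K$, not dividing $M$, maps to a closed point $s\in\Spec A[1/a]$ with $V_s$ ordinary.
Since $a$ is arbitrary, such points are dense.
\end{proof}

\begin{rem}
The dimension of $V$ grows with the index of the pair.
Thus Conjecture C in a fixed dimension is not deduced from Conjecture B in any fixed dimension.
For the singularities of Conjecture A, the result of \cite{FT} is more precise in this respect.
\end{rem}

We turn to thresholds.
For a nonzero ideal $\ba\subseteq\m=(x_1,\dots,x_n)$ of a polynomial ring in characteristic $p$, recall that
\[
\fpt(\ba)=\lim_{e\to\infty}p^{-e}\max\{i\mid\ba^i\not\subseteq\m^{[p^e]}\}.
\]
For $\ba$ over $k$ and a suitable model, one has $\fpt(\ba_s)\le\lct(\ba)$ for all $s$ (\cite{TW}, \cite{MTW}).
All thresholds are taken at the origin.

\begin{thm}\label{MTW}
The following statements are equivalent.
\begin{enumerate}[\rm(a)]
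\item For every nonzero ideal $\ba\subseteq\m$ of a polynomial ring over $k$, one has $\fpt(\ba_s)=\lct(\ba)$ for a dense set of $s$.
\item Every isolated log canonical hypersurface singularity is of dense $F$-pure type.
\item Let $G\in\Z[x_1,\dots,x_n]$, $n\ge3$, define an isolated singularity at the origin with $\lct(G)=1$.
Then $G^{p-1}\notin(p,x_1^p,\dots,x_n^p)$ for infinitely many primes $p$.
\item Let $m_0\ge1$, and let finitely many pairs $(\A^{n_i}_k,\Delta_i)$ be log canonical at the origin.
Then, for a dense set of $s$, one has $p(s)\equiv1\bmod m_0$ and all the pairs are sharply $F$-pure at the origin.
\end{enumerate}
They all follow from Conjecture B.
\end{thm}

\begin{proof}
(d)$\Rightarrow$(a).
Put $t=\lct(\ba)$.
Lemma \ref{tie} gives $f\in\ba^N$ such that $(\A^n,\frac tN\dv f)$ is log canonical at the origin.
By (d), $\fpt(\ba_s)\ge N\fpt(f_s)\ge t$ for a dense set of $s$.

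(a)$\Rightarrow$(b).
By inversion of adjunction \cite{Ka}, the defining equation $f$ has $\lct(f)=1$.
If $f_s^{p-1}\in\m^{[p]}$, then $\fpt(f_s)\le1-1/p$.
So (a) gives $f_s^{p-1}\notin\m^{[p]}$ for a dense set of $s$, which is Fedder's criterion \cite{Fe} for $F$-purity.

(b)$\Rightarrow$(c).
The hypersurface $\{G=0\}$ is normal at the origin, and it is log canonical there by adjunction.
Now use Fedder's criterion again.

(c)$\Rightarrow$(d).
Write the product of the given pairs as $(\A^n,\frac1m\dv f)$ with $m_0\mid m$.
By Example \ref{examples} (3), we have to show that
\begin{equation}\label{star}
p\equiv1\bmod m\quad\text{and}\quad f^{(p-1)/m}\notin\m^{[p]}
\end{equation}
for a dense set of $s$.
Condition \eqref{star} is invariant under field extensions and linear changes of coordinates.
It holds for a product of polynomials in disjoint sets of variables if and only if it holds for each factor.

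We make three reductions.
First, we spread out a log resolution and specialize as in the proof of Corollary \ref{equiv}. This allows us to assume that $f$ has coefficients in a number field $K$.
Second, we choose a basis $e_j$ of $K$ over $\Q$ and replace $f$ by the norm of $f(\sum_je_jx_{1j},\dots,\sum_je_jx_{nj})$.
After a linear change of coordinates over $\overline\Q$, this norm is the product of the conjugates of $f$ in disjoint variables.
So we may assume that $K=\Q$.
Third, we apply Lemma \ref{tie} using general linear forms with rational coefficients, and we replace $m$ by a multiple.
Then $m\ge3$, and there is a divisor $E$ lying over the origin which has discrepancy $-1$ with respect to $(\A^n,\frac1m\dv f)$.

Take $M>\ord_E(f)$, let $P$ be a general form of degree $M$ over $\Q$, and put $g=f+P$.
By Bertini's theorem, $\{g=0\}$ is smooth outside the origin.
Applied on a log resolution of the ideal $(f)+\m^M$, the same theorem gives $\lct(g)\ge1/m$.
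Equality holds because $\ord_E(g)=\ord_E(f)$.
The function $g/f$ restricts to $1$ on $E$.
Hence the $m$-forms $f^{-1}(dx)^{\otimes m}$ and $g^{-1}(dx)^{\otimes m}$ are both logarithmic along $E$ and have the same residue.
By Proposition \ref{key} (1), for large $p$ condition \eqref{star} holds for $f$ if and only if it holds for $g$.

Now set
\[
G=g+y_1^m+\dots+y_{m-1}^m .
\]
This polynomial defines an isolated singularity.
By the Thom--Sebastiani formula \cite[Proposition 8.21]{Ko1}, $\lct(G)=\min\{1,\lct(g)+\frac{m-1}m\}=1$.
Applying (c) to an integral multiple of $G$, we find infinitely many $p$ for which $G^{p-1}$ lies outside the Frobenius power of the maximal ideal.
For such a $p$, some term of the multinomial expansion lies outside it.
Thus there is an integer $i\ge 0$ with
\[
g^i\notin\m^{[p]}\quad\text{and}\quad p-1-i\le(m-1)q,
\]
where $p-1=qm+r$ and $0\le r<m$.
The second condition says that $i\ge q+r$.
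For large $p$, the first gives
\[
i\le p\cdot\fpt(g_p)\le\frac pm=q+\frac{r+1}m .
\]
As $m\ge3$, we conclude that $r=0$ and $i=q$.
This is \eqref{star} for $g$, and (d) follows.

Finally, Conjecture B implies (b) by Corollary \ref{equiv}.
\end{proof}

\section{Appendix: Thresholds and ordinary curves}
We show here that the statements of Theorem \ref{MTW} contain the problem of ordinary primes for hyperelliptic curves of arbitrary genus.
The proof rests on the classical relation between symmetric powers of cyclic covers of $\PP^1$ and hyperplane arrangements; see \cite{GSSZ} for double covers.

\begin{prop}
Assume the equivalent statements of Theorem \ref{MTW}.
Then every smooth projective curve $Y$ over a number field which is geometrically a cyclic cover of $\PP^1$ has infinitely many primes of ordinary reduction.
\end{prop}

\begin{proof}
We may enlarge the number field and assume that the cover is unramified over $\infty$.
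Let $m$ be its degree and let $a_1,\dots,a_l$ be its branch points.
Each nonzero eigenspace of $H^0(Y,\omega_Y)$ has a basis
\[
\omega_j=x^{j-1}\rho(x)\,dx\quad(1\le j\le d),\qquad\rho=\prod_i(x-a_i)^{-\mu_i},
\]
where $\mu_i\in\frac1m\Z\cap[0,1)$ and $\sum_i\mu_i=d+1$.
For $p\equiv1\bmod m$ the Cartier operator preserves this eigenspace.
Let $D$ be the determinant of its matrix in this basis.
The reduction of $Y$ is ordinary if and only if $D\ne0$ for every eigenspace.

On $Y^d$, consider the top form
\[
\alpha=\sum_{\sigma\in\mathfrak S_d}\operatorname{sgn}(\sigma)\,\mathrm{pr}_1^*\omega_{\sigma(1)}\wedge\dots\wedge\mathrm{pr}_d^*\omega_{\sigma(d)} .
\]
It satisfies $C(\alpha)=D\alpha$.
Write $Q(T)=\prod_j(T-x_j)=T^d+c_1T^{d-1}+\dots+c_d$.
The Jacobian of $(c_1,\dots,c_d)$ is the Vandermonde determinant up to sign.
Hence $\alpha^{\otimes m}$ is, up to sign, the pullback of
\[
\theta=\prod_iQ(a_i)^{-m\mu_i}\,(dc_1\wedge\dots\wedge dc_d)^{\otimes m}.
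\]
By \eqref{root}, $D\ne0$ if and only if $h(\theta)\ne0$.

Let $\A^{d+1}$ be the space of polynomials of degree at most $d$, and let $H_i$ be the hyperplane of those which vanish at $a_i$.
Any $d+1$ of the $H_i$ are independent, so the blow-up of the origin is a log resolution of $(\A^{d+1},\sum\mu_iH_i)$.
Since $\sum\mu_i=d+1$, this pair is log canonical.
Its natural $m$-form is logarithmic along the exceptional divisor, with residue $\pm\theta$.
By Proposition \ref{key} (1), the pair is sharply $F$-pure at the origin if and only if $D\ne0$.
It remains to apply Theorem \ref{MTW} (d), with $m_0=m$, to the pairs arising from all the eigenspaces.
\end{proof}

\end{document}
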